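\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Exm}[Thm]{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\monus}{\mathbin{\dot{-}}}

\begin{document}

\title{Which many-valued logics have a zero-one law?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the algebras of truth-values whose predicate logic has a zero-one law under every distribution of the atomic values. The criterion applies to arbitrary Borel connectives on a compact metric lattice of finite breadth, and it contains the laws of Badia, Caicedo and Noguera for finitely valued logics and for \L ukasiewicz logic. We then fix the uniform distribution and classify the continuous t-norms whose logic with truth-constants has a zero-one law. They are the nilpotent t-norms and the strict t-norms whose generator $g$ makes $g(x^\lambda)-g(x)$ converge to a finite limit at $0$ for all $\lambda>1$. In both theorems, whenever the zero-one law fails, some sentence does not even converge in distribution. G\"odel logic and product logic have such sentences without truth-constants.
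\end{abstract}

\maketitle

\section{Introduction}

What truth-value should we expect a sentence to take in a large random structure? For classical first-order logic on relational vocabularies the answer is the zero-one law of Glebski\u{\i} et al.~\cite{gle} and Fagin~\cite{fag}. Badia, Caicedo and Noguera~\cite{bcn} extended it to every finite lattice algebra of truth-values. They also proved that in \L ukasiewicz logic on $[0,1]$, and in its expansions by continuous connectives, each sentence converges in probability to a constant when the atomic values follow distributions of full support. They asked whether this remains true for G\"odel logic, and for \L ukasiewicz logic with the product and its implication.

Related laws are known for semiring semantics~\cite{gra} and for finite metric spaces~\cite{gold}. More recent work adds aggregation operators: Adam-Day, Benedikt and Larrauri~\cite{abl} treat averages with Lipschitz connectives, Koponen~\cite{kop} treats continuous aggregations with continuous connectives, and Benedikt and Zhukovskii~\cite{bz} prove concentration for real-valued terms on dense and sparse two-valued random graphs. These results give sufficient conditions on the connectives. They do not cover the implication of any t-norm other than that of \L ukasiewicz and its isomorphic copies.

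Here we look for conditions that are both necessary and sufficient. Our main results are the following.
\begin{itemize}
\item The logic of an algebra has a zero-one law for all distributions if and only if its term functions are almost periodic, that is, uniformly approximable by step functions on finite grids (Theorem~\ref{t:criterion}).
\item Among the expansions of logics of left-continuous t-norms, the law holds for all distributions of full support exactly for \L ukasiewicz logic with continuous connectives (Theorem~\ref{t:full}).
\item For the uniform distribution we determine all continuous t-norms whose logic with truth-constants has a zero-one law (Theorem~\ref{t:uniform}). New laws appear here. For instance, the law holds for $xy\,e^{-\vartheta\log x\log y}$ for every $\vartheta>0$, although the implication is discontinuous, and it fails for $\vartheta=0$.
\end{itemize}
In each case the zero-one law turns out to be equivalent to the convergence law. Both questions quoted above have a negative answer.

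In \S\ref{s:setting} we fix the setting and prove a lemma that reduces sentences to terms. In \S\ref{s:all} we let the distributions vary and prove the first two theorems. In \S\ref{s:uniform} we prove the third. Its positive half adapts the method of Shelah and Spencer for sparse random graphs~\cite{ss} to an unbounded number of edge colours. In \S\ref{s:further} we examine the role of the truth-constants, and \S\ref{s:final} lists what remains open.

\section{Asymptotic laws in many-valued predicate logic}\label{s:setting}

Throughout, $\A=\langle A,\wedge,\vee,\ldots\rangle$ is a lattice with further operations, and we assume that it is \emph{admissible}:
\begin{itemize}
\item $A$ is a compact space with metric $d$, the operations $\wedge,\vee$ are continuous, and the others are Borel;
\item there is a number $b$ such that the join (the meet) of any finite nonempty set is the join (the meet) of at most $b$ of its elements.
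\end{itemize}
This covers all finite lattice algebras and all Borel expansions of closed sublattices of $[0,1]^k$.

The logic $\LL^\A$ has the operations of $\A$ as connectives, and it interprets $\forall$ and $\exists$ as meet and join. We write $\|\varphi\|^\M$ for the value of $\varphi$ in $\M$. Vocabularies are finite and consist of relation symbols of positive arity. Crisp identity is allowed in all our positive results and is not used in the negative ones.

Given Borel probability measures $p_R$ on $A$, the random model $\M_n$ has domain $[n]=\{1,\dots,n\}$, and its \emph{atoms} $R(\bar a)$ take independent values with distributions $p_R$. The \emph{convergence law} says that $\|\varphi\|^{\M_n}$ converges in distribution for every sentence $\varphi$. The \emph{zero-one law} says, as in~\cite{bcn}, that it converges in probability to a constant. Unless otherwise stated, the laws refer to all vocabularies. We write \emph{whp} for ``with probability tending to $1$''.

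To prove a zero-one law it is enough to show, for each $\eps>0$, that the values of $\varphi$ in independent models of sizes $n,n'$ are whp within $\eps$ of each other as $n,n'\to\infty$. Indeed, the product of any two subsequential limit distributions is then carried by the diagonal, so they are the same Dirac measure.

We compare two models by the Ehrenfeucht--Fra\"{\i}ss\'e game~\cite{flum}: in each round Spoiler picks an element of one model and Duplicator an element of the other. The following lemma needs no continuity.

\begin{Lem}\label{l:unfold}
For each sentence $\varphi$ there is a quantifier-free $\varphi^\circ(x_1,\dots,x_r)$ with the following property. On any finite models $\M,\N$, Spoiler can play $r$ rounds so that, whatever Duplicator does, the chosen tuples $\bar a,\bar a'$ satisfy
\[
\|\varphi\|^\M=\|\varphi^\circ\|^\M(\bar a),\qquad \|\varphi\|^\N=\|\varphi^\circ\|^\N(\bar a').
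\]
\end{Lem}

\begin{proof}
Let $\psi\mapsto\psi^\circ$ fix atomic formulas and commute with connectives. Put $(\exists x\,\psi)^\circ=\psi^\circ(x_1)\vee\dots\vee\psi^\circ(x_{2b})$ with new variables $x_i$, and dually for $\forall$. Different arguments of a connective, and different copies of $\psi^\circ$, receive disjoint sets of new variables.

We define the strategy by induction, for arbitrary values of the free variables in the two models. At a connective, Spoiler treats the arguments in turn. At $\exists x\,\psi$ he plays $b$ elements of $\M$ at which the values of $\psi$ have join $\|\exists x\,\psi\|^\M$, and then $b$ such elements of $\N$. In each model the $2b$ instances now have the correct join, and he treats them in turn. The case of $\forall$ is dual.
\end{proof}

\section{The case of arbitrary distributions}\label{s:all}

\subsection{The zero-one law for almost periodic algebras}

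We borrow the following name from the theory of Bohr compactifications (for general algebras, see~\cite{hk}).

\begin{Def}
A function $f\colon A^k\to A$ is \emph{almost periodic} if for each $\eps>0$ there is a finite partition of $A$ such that $f(A_1\times\dots\times A_k)$ has diameter at most $\eps$ for all blocks $A_1,\dots,A_k$.
\end{Def}

\begin{Thm}\label{t:criterion}
For an admissible algebra $\A$, the following are equivalent:
\begin{enumerate}
\item $\LL^\A$ has the zero-one law for all distributions.
\item $\LL^\A$ has the convergence law for all distributions on unary vocabularies.
\item Every term function of $\A$ is almost periodic.
\end{enumerate}
\end{Thm}

Clearly (1) implies (2). We prove that (2) implies (3) in \S\ref{ss:converse}.

\begin{proof}[Proof that (3) implies (1)]
First, for Borel $f$ the partitions can be taken Borel. Let $F$ be a set of representatives of a partition that works for $\eps$, and fix a finite Borel partition $\mathcal Q$ of $A$ into sets of diameter at most $\eps$. Put $x\sim x'$ if $f(\dots,x,\dots)$ and $f(\dots,x',\dots)$ lie in the same member of $\mathcal Q$ for every position and all other arguments from $F$. There are finitely many classes, all Borel. Moving one argument within its class changes $f$ by at most $3\eps$, so the classes work for $3k\eps$.

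Now write $\varphi^\circ$ as a term $t$ applied to atomic formulas, and take a Borel partition for $t$ and $\eps$. Colour each atom by the block containing its value. Almost surely only colours of positive probability occur. The usual extension axioms hold whp: over any set of fewer than $r$ elements, each assignment of such colours to the atoms involving one new element is realized. (The probability of failure is $O(n^r\rho^{n})$ for some $\rho<1$.) On two models with these properties, Duplicator can preserve equalities and colours for $r$ rounds. By Lemma~\ref{l:unfold}, the two values of $\varphi$ are within $\eps$.
\end{proof}

\begin{Exm}
Condition (3) is trivial for finite algebras, and it follows from uniform continuity when all connectives are continuous. This gives the zero-one laws of~\cite{bcn} for these logics. It also holds when $A$ is a closed subset of $[0,1]$ and the connectives other than $\wedge,\vee$ are arbitrary monotone or antitone unary maps, such as $1-x$, G\"odel negation and threshold functions. In that case each term is a lattice combination of unary terms, and we partition $A$ by their approximate values. Hence the zero-one law for De Morgan negations in~\cite[\S6]{bcn} needs no continuity assumption.
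\end{Exm}

\subsection{The converse}\label{ss:converse}

\begin{Lem}\label{l:stages}
For $i\le k$, let $X_i^1\subseteq X_i^2\subseteq\cdots$ be nonempty finite subsets of $A$. There are sizes $n_1<n_2<\cdots$ and distributions for unary predicates $P_i$, positive at every point of $\bigcup_jX_i^j$, such that, whp as $j\to\infty$, the range of each $P_i$ in $\M_{n_j}$ is $X_i^j$.
\end{Lem}

\begin{proof}
We assign positive weights and normalize at the end. Points of $X_i^1$ get weight $1$. At stage $j>1$, the new points of $X_i^j$ get total weight at most $2^{-j}/n_{j-1}$. The final total lies in $[1,|X_i^1|+1]$. So after stage $j$ we can choose $n_j$ such that, whatever the later weights, $n_j$ samples cover $X_i^j$ with probability at least $1-2^{-j}$. They contain a later point with probability at most $2^{-j}$.
\end{proof}

An \emph{array} for $f\colon A^k\to A$ is a family $(a_{i,j})_{i\le k,\,j\in\mathbb N}$ in $A$. Write $f[\bar\jmath]=f(a_{1,j_1},\dots,a_{k,j_k})$. Call $f$ \emph{tame} if for every array there is an infinite $I\subseteq\mathbb N$ such that $f[\bar\jmath]$ converges as $\min\bar\jmath\to\infty$ with $\bar\jmath\in I^k$.

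\begin{Lem}\label{l:tame}
Tame functions are almost periodic.
\end{Lem}

\begin{proof}
For each position $i$, let $d_i(x,x')$ be the supremum, over the other arguments, of $d(f(\dots,x,\dots),f(\dots,x',\dots))$. If all these pseudometrics are totally bounded, then $f$ is almost periodic. Otherwise we have, say, $d_1(a_j,a_l)>\eps>0$ for all $j\ne l$. Choose a witnessing tuple for each pair, and pass to a subsequence on which $f(a_j,\bar w)$ converges for each of these countably many $\bar w$. Let $\bar w_j$ be the witness for $a_{2j},a_{2j+1}$.

By tameness, $f$ has limits on both arrays $(a_{2j},\bar w_j)_j$ and $(a_{2j+1},\bar w_j)_j$ along a common infinite set. Taking all indices equal shows that the limits are at least $\eps$ apart. Letting the first index tend to infinity before the others shows that they are equal, a contradiction.
\end{proof}

\begin{proof}[Proof that (2) implies (3)]
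A \emph{polynomial} is a term function with some arguments fixed. Polynomials may be used as connectives, since an element of $A$ is the value of $\forall y\,C(y)$ for a predicate $C$ with a Dirac distribution. Suppose that (3) fails. By Lemma~\ref{l:tame} there is a polynomial $f$ that is not tame. Choose one of least arity $k$, with an array witnessing this.

By Ramsey's theorem, compactness and diagonalization, we may thin the indices so that, for each order type $\pi$ of $k$-tuples (ties allowed), $f[\bar\jmath]$ has a limit $F(\pi)$ as $\min\bar\jmath\to\infty$ through tuples of type $\pi$. By the minimality of $k$ and another diagonalization, we may also assume the following. If the indices in a nonempty proper set $S$ of positions are fixed at $j$ and the others tend to infinity in any manner, then $f[\bar\jmath]$ has a limit $F_j(S)$. If $S$ is the set of positions at which $\pi$ is least, then $F(\pi)=\lim_jF_j(S)$. Thus $F(\pi)$ depends only on this set, and we write it as $F(S)$, now allowing $S$ to be all positions. By the choice of the array, $F$ is not constant.

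We will choose a nonempty proper set $E$ of positions, infinite sets $J_i$ of indices, and values $\alpha\ne\gamma$. Consider finite initial segments $X_i$ of $J_i$, each reaching beyond all the numbers $\min J_l$, and put
\[
V=\bigwedge_{(j_i\in X_i)_{i\notin E}}\ \bigvee_{(j_i\in X_i)_{i\in E}}F(\{i:j_i=\min\bar\jmath\}).
\]
Say that $E$ is \emph{ahead} if $\max X_i>\max X_l$ for all $i\in E$ and $l\notin E$, and \emph{behind} if all these inequalities are reversed. We arrange that $V=\gamma$ when $E$ is ahead and $V=\alpha$ when $E$ is behind.

\emph{Case 1: $F$ is not constant on singletons.} Let $\gamma=\bigvee_iF(\{i\})$, and let $E$ be a maximal nonempty set with $\alpha:=\bigvee_{i\in E}F(\{i\})\ne\gamma$. Take the $J_i$ pairwise disjoint, with $\min J_i<\min J_l$ for $i\in E$ and $l\notin E$. Only singletons occur in $V$, and each inner join includes $F(\{i\})$ for all $i\in E$. If $E$ is ahead, each also includes some $F(\{l\})$ with $l\notin E$, so it equals $\gamma$. If $E$ is behind, the inner join at the largest outer indices is $\alpha$.

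\emph{Case 2: $F$ equals $\alpha$ on all singletons.} Let $S$ be minimal with $\beta:=F(S)\ne\alpha$. We may assume $\beta\not\le\alpha$; otherwise we interchange meets and joins, and $\forall$ and $\exists$, in the rest of the proof. Put $\gamma=\alpha\vee\beta$, and let $E$ omit just one position, which belongs to $S$. Give the positions in $S$ a common set $J_i$, and give the others sets disjoint from it and from each other. Only $\alpha$ and $\beta$ occur in $V$. Each inner join includes $\alpha$, because the indices in $S$ can be made unequal. If $E$ is ahead, each also includes $\beta$. If $E$ is behind, the one at the largest outer index does not.

Finite joins are uniformly equicontinuous in their arguments, however many there are: two joins over the same index set can both be computed on a common set of at most $2b$ indices. The same holds for meets. Hence, if all $\min J_i$ are large, replacing $F(\cdots)$ by $f[\bar\jmath]$ moves $V$ by less than $d(\alpha,\gamma)/3$. The result is the value of
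\[
(\forall x_i)_{i\notin E}\,(\exists x_i)_{i\in E}\ f(P_1(x_1),\dots,P_k(x_k))
\]
in any model where $P_i$ has range $\{a_{i,j}:j\in X_i\}$. Let the $X_i$ grow so that $E$ is alternately ahead and behind. By Lemma~\ref{l:stages}, this sentence refutes (2).
\end{proof}

\subsection{Distributions of full support}

For logics with a residuated implication the criterion becomes explicit, and the distributions considered in~\cite{bcn} suffice to test it.

We recall some facts from~\cite{haj,kmp}. A left-continuous t-norm $*$ has the residuum $x\to y=\max\{z:x*z\le y\}$. Put $x\leftrightarrow y=(x\to y)\wedge(y\to x)$. Suppose that $*$ is continuous. If it has an idempotent $e\in(0,1)$, then $x*e=\min(x,e)$, so
\begin{equation}\label{e:idem}
x\to y<e\quad\text{whenever }y<\min(x,e).
\end{equation}
Otherwise $x*y=g^{-1}(\min(g(0),g(x)+g(y)))$ for a continuous, strictly decreasing \emph{generator} $g\colon[0,1]\to[0,\infty]$ with $g(1)=0$. If $g(0)<\infty$, then $*$ is \emph{nilpotent} and isomorphic to the \L ukasiewicz t-norm. If $g(0)=\infty$, then $*$ is \emph{strict} and $\to$ is discontinuous at $(0,0)$. So only the nilpotent t-norms, among the continuous ones, have a continuous residuum.

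\begin{Thm}\label{t:full}
Let $*$ be a left-continuous t-norm, and let $\A$ be a Borel expansion of $\langle[0,1],\wedge,\vee,*,\to,0,1\rangle$. The following are equivalent:
\begin{enumerate}
\item $\LL^\A$ has the zero-one law for all distributions of full support.
\item $\LL^\A$ has the convergence law for all distributions of full support.
\item $*$ is isomorphic to the \L ukasiewicz t-norm and all operations of $\A$ are continuous.
\end{enumerate}
\end{Thm}

\begin{proof}
By Theorem~\ref{t:criterion}, we need only derive (3) from (2). Say that a term $t$ \emph{$c$-separates} $a$ and $a'$ if $t(a,\bar w)\leftrightarrow t(a',\bar w)<c$ for some $\bar w$.

\smallskip\noindent\textbf{Claim.} If $c<1$, no term $c$-separates all pairs from an infinite set.

\smallskip
Suppose that $t$ does, and choose $c'<1$ with $c'*c'\ge c$. Since $(x\leftrightarrow y)*(y\leftrightarrow z)\le x\leftrightarrow z$, each point of $[0,1]$ is $c'$-separated from all but at most one member of the set. The sentence
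\[
\forall x\,\exists y\,\forall\bar z\ \bigl(t(P(x),Q(z_1),\dots,Q(z_k))\leftrightarrow t(P'(y),Q(z_1),\dots,Q(z_k))\bigr)
\]
has value $1$ when the range of $P'$ contains that of $P$. On the other hand, given any finite ranges, we can bring its value below $c'$ by adding one point to the range of $P$ and finitely many to that of $Q$. Alternate these two enlargements, each time first adding the next rational to all three ranges. Lemma~\ref{l:stages} then contradicts (2), which proves the claim.

If $a_i$ tends to $a$ strictly monotonically, residuation gives $a_i\leftrightarrow a=\inf_{j>i}(a_i\leftrightarrow a_j)$. This is nondecreasing in $i$. If it stayed below some $c<1$, the identity term would $c$-separate a subsequence. It follows that $a_i\leftrightarrow a$ tends to $1$ whenever $a_i$ tends to $a$. For $\circ\in\{*,\to\}$ we have
\[
(x_i\leftrightarrow x)*(y_i\leftrightarrow y)\le(x_i\circ y_i)\leftrightarrow(x\circ y).
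\]
So if $(x_i,y_i)$ tends to $(x,y)$, each limit point $z$ of $x_i\circ y_i$ satisfies $z\leftrightarrow(x\circ y)=1$, that is, $z=x\circ y$. Thus $*$ and $\to$ are continuous, and we may assume that $*$ is the \L ukasiewicz t-norm. The truncated sum $\oplus$ and difference $\ominus$ are then terms.

Suppose that an operation $f$ is discontinuous. In some position, say the first, there is then a monotone sequence $a_i$ with limit $a$ and $\sup_{\bar w}|f(a_i,\bar w)-f(a,\bar w)|>\eps>0$. If it decreases, consider $f((z\oplus(v\ominus u))\wedge z',\bar w)$ as a term in $v$. Given $v_0<v_1$, take $u=v_0$, $z=a$ and $z'=a_i\le a+v_1-v_0$. The term then has the values $f(a,\bar w)$ at $v_0$ and $f(a_i,\bar w)$ at $v_1$. So it $(1-\eps)$-separates all pairs of distinct points, against the claim. For an increasing sequence use $f((z\ominus(v\ominus u))\vee z',\bar w)$.
\end{proof}

\section{Continuous t-norms under the uniform distribution}\label{s:uniform}

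The counterexamples above use specially constructed distributions. From now on every $p_R$ is Lebesgue measure. Any atomless distribution of full support, common to all predicates, reduces to this one by transporting the algebra along its distribution function.

For a continuous t-norm $*$ and $K\subseteq(0,1)$, let $\LL^*_K$ be the logic with connectives $\wedge,\vee,*,\to,0,1$ and a truth-constant for each member of $K$. The customary choice of $K$ is the set of rationals in $(0,1)$.

\begin{Thm}\label{t:uniform}
Let $*$ be a continuous t-norm and $K\ne\emptyset$. Under the uniform distribution, the following are equivalent:
\begin{enumerate}
\item $\LL^*_K$ has the zero-one law.
\item $\LL^*_K$ has the convergence law.
\item Either $*$ is nilpotent, or $*$ is strict and, for its generator $g$, the limit
\[
\lim_{x\to0^+}\bigl(g(x^\lambda)-g(x)\bigr)
\]
exists and is finite for every $\lambda>1$.
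\end{enumerate}
\end{Thm}

\begin{Exm}
The product has generator $-\log x$ and fails (3). For $\vartheta>0$, the Gumbel--Barnett t-norm $xy\,e^{-\vartheta\log x\log y}$ has generator $\log(1-\vartheta\log x)$ and satisfies (3) with limit $\log\lambda$. In its logic, $\forall x\,P(x)\to\forall x\forall y\,R(x,y)$ has the almost sure value $e^{-1/\vartheta}$. For $a>0$, the generator $(\log(1-\log x))^a$ satisfies (3) if and only if $a\le1$.
\end{Exm}

For a strict t-norm we work in the \emph{additive scale}, replacing each truth-value $x$ by $g(x)\in[0,\infty]$. The connectives become $\max$, $\min$, $+$ and truncated subtraction $\monus$, with $\infty\monus\infty=0$. The quantifiers become $\max$ and $\min$. An atom has value $G(X)$, where $G(s)=g(e^{-s})$ and $\Pr(X>s)=e^{-s}$. The limit in (3) is that of $G(\lambda s)-G(s)$ as $s\to\infty$. If it is always finite, it is monotone and additive in $\log\lambda$, so it equals $c\log\lambda$ for some $c\ge0$ and all $\lambda>0$.

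\subsection{A zero-one law for strict t-norms}

For use in \S\ref{s:further} we let $G$ depend on $n$. In this subsection $s=\log n$.

\begin{Pro}\label{p:positive}
Let $0\le c<\infty$, and let $G_n$ be increasing homeomorphisms of $[0,\infty)$ such that
\begin{enumerate}
\item[(i)] $G_n(\lambda s)-G_n(s)\to c\log\lambda$ for each $\lambda>0$;
\item[(ii)] $G_n(s)\to\infty$ and $G_n(s)=n^{o(1)}$;
\item[(iii)] the $G_n$ are uniformly equicontinuous.
\end{enumerate}
Give the atoms on $[n]$ independent values distributed as $G_n(X)$. Then every sentence in the additive scale, with arbitrary constants, converges in probability to a point of $[0,\infty]$.
\end{Pro}

The extension axioms fail here, because the largest values are rare. We discretize the values so that their probabilities become powers of $n$ with generic exponents.

Fix $\eps\in(0,1)$, a nonempty vocabulary, and a real $\theta$ greater than all arities. If $c>0$, put $L_n=G_n(\theta s)$ and $w_i=\theta e^{-i\eps/c}$ for $i\ge0$. If $c=0$, put $L_n=G_n(s)-\eps$ and $w_i=0$. By avoiding countably many $\theta$, we ensure that \emph{no finite sum of the $w_i$, with repetitions allowed, is a positive integer}.

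Choose integers $\ell_n\sim L_n/\eps$ such that each positive integer divides all but finitely many of them. Put $\eps_n=L_n/\ell_n$, so that $\eps_n\to\eps$. An atom of value $U$ receives the \emph{colour} $\min(\lfloor U/\eps_n\rfloor,\ell_n)$. Whp every atom has $X\le\theta s$, and then, for large $n$,
\begin{equation}\label{e:round}
|U-\eps_n\cdot\text{colour}|\le2\eps\quad\text{for all atoms.}
\end{equation}

Let $x_i=G_n^{-1}(L_n-i\eps_n)$ for $0\le i\le\ell_n$. By (iii), the differences $x_{i-1}-x_i$ are bounded away from $0$. So the probability of colour $\ell_n-i$ is within a constant factor of $e^{-x_i}$. By (i) and monotonicity, $x_i/s\to w_i$ for each fixed $i$. The convergence is uniform in $i$, since both sides are nonnegative and nonincreasing in $i$, and $w_i\to0$. Call $w_i$ the \emph{weight} of the colour $\ell_n-i$. We have shown that, uniformly over the colours,
\[
\text{a colour of weight $w$ has probability }n^{-w+o(1)}.
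\]

We now follow Shelah and Spencer~\cite{ss,spe}, in the language of predimensions used by Baldwin and Shelah~\cite{bs}. An atom \emph{of} a set is one with all its entries in that set. A \emph{pattern} is a finite set whose atoms have colours in $\{0,\dots,\ell_n\}$. By (ii), there are $n^{o(1)}$ patterns of any bounded size, up to isomorphism. For subsets of a pattern, put
\[
\delta(E)=|E|-(\text{total weight of the atoms of }E),\qquad \delta(F/E)=\delta(E\cup F)-\delta(E).
\]
Since weights are nonnegative,
\begin{equation}\label{e:sub}
\delta(F/E')\le\delta(F/E)\quad\text{if }F\cap E'\subseteq E\subseteq E'.
\end{equation}
The set $\{0,w_0,w_1,\dots\}$ is compact. So the sums of boundedly many of its elements form a compact set, which misses the positive integers. Hence there are $\gamma_k>0$, independent of $n$, with
\begin{equation}\label{e:gap}
|\delta(F/E)|\ge\gamma_k\quad\text{if }E\subsetneq F\text{ and }|F|\le k.
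\end{equation}

Call $B\subseteq[n]$ \emph{$t$-closed} if $\delta(E/E\cap B)\ge0$ for all $E\subseteq[n]$ with $|E|\le t$. Call a pattern $C\supseteq B$ \emph{safe} over $B$ if $\delta(F/B)>0$ whenever $B\subsetneq F\subseteq C$.

\begin{Lem}\label{l:ext}
Fix $r,t,k$, and let $t^+=r+t(\lfloor r/\gamma_t\rfloor+1)$. Whp the following hold.
\begin{enumerate}
\item[(a)] The empty set is $t$-closed, and each set of size at most $r$ lies in a $t$-closed set of size at most $t^+$.
\item[(b)] Let $B\subseteq[n]$ be $t$-closed. Every pattern $C$ of size at most $k$ that extends the colouring of $B$ and is safe over $B$ has a $t$-closed copy over $B$ in $[n]$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) A pattern $E$ has $n^{\delta(E)+o(1)}$ copies on average. By \eqref{e:gap}, whp $\delta\ge0$ on all sets of size at most $t^+$. In particular $\emptyset$ is $t$-closed. If a set is not $t$-closed, adjoin a set $E$ witnessing this. This adds at most $t$ elements and, by \eqref{e:sub}, lowers $\delta$ by at least $\gamma_t$. Starting from $\delta\le r$, we cannot do this $\lfloor r/\gamma_t\rfloor+1$ times.

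(b) Let $\gamma=\gamma_{k+t}$. For patterns $B\subsetneq C$ of size at most $k+t$ and an injection $f\colon B\to[n]$, let $N$ count the injective extensions of $f$ to $C$ that preserve the colours of all atoms meeting $C\setminus B$. Put $\beta=\max_{B\subseteq F\subseteq C}\delta(C/F)$. We claim that whp, for all $B,C,f$,
\begin{equation}\label{e:count}
N\le n^{\beta+\gamma/3},\qquad\text{and}\qquad N\ge n^{\delta(C/B)-\gamma/3}\ \text{ if $C$ is safe over $B$.}
\end{equation}
There are $n^{O(1)}$ choices, so it suffices to bound each failure probability by $n^{-\omega(1)}$.

For the upper bound, fix $m$ and expand $\mathbb E N^m$ by choosing $m$ extensions in succession. Let $F$ be the part of $C$ that the next extension sends into $f(B)$ or into earlier images. For each $F$ there are $O(n^{|C\setminus F|})$ choices, and the images of the atoms meeting $C\setminus F$ are new. So each step contributes a factor of at most $n^{\beta+o(1)}$. By Markov's inequality the failure probability is at most $n^{-m\gamma/3+o(1)}$, and $m$ is arbitrary.

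For the lower bound, confine the images of the points of $C\setminus B$ to disjoint subsets of $[n]\setminus f(B)$ of linear size. Each atom is then required to have at most one particular colour, so the count $N'\le N$ is a sum of products of independent indicators. Janson's inequality~\cite[Theorem 2.14]{jlr} states that $\Pr(N'\le\mu/2)\le\exp(-\mu^2/8\bar\Delta)$. Here $\mu=\mathbb EN'=n^{\delta(C/B)+o(1)}$, and $\bar\Delta$ is the expected number of ordered pairs of successful extensions, possibly equal, that share a constrained atom. Pairs that agree exactly on $F\supsetneq B$ contribute at most $\mu^2n^{-\delta(F/B)+o(1)}$. So the failure probability is at most $\exp(-n^{\gamma-o(1)})$. This proves \eqref{e:count}.

Now let $B\ne C$ be as in (b). Consider a copy of $C$ over $B$, also denoted $C$, that is not $t$-closed. There are $E\subseteq C$ and $D$ disjoint from $C$ with $|E\cup D|\le t$ and $\delta(D/E)<0$. Take $D$ minimal for this $E$. For $D'\subsetneq D$ we have $\delta(D/E\cup D')=\delta(D/E)-\delta(D'/E)<0$, and so
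\begin{equation}\label{e:rigid}
\delta(D/C\cup D')\le-\gamma.
\end{equation}
Since $B$ is $t$-closed, $\delta(D/E\cap B)\ge0$. Hence the atoms of $E\cup D$ that meet both $D$ and $E\setminus B$ have total weight at least $\gamma$, and therefore
\begin{equation}\label{e:link}
\delta(C/B\cup D)\le\delta(C/B)-\gamma.
\end{equation}
For $B\subseteq C'\subseteq C$ and $D'\subseteq D$, write
\[
\delta(C\cup D/C'\cup D')=\delta(C/C'\cup D')+\delta(D/C\cup D').
\]
The first term is at most $\delta(C/B)-\delta(C'/B)$ by \eqref{e:sub}, and the second is at most $0$. The sum is always at most $\delta(C/B)-\gamma$: use safety if $C'\ne B$, \eqref{e:rigid} if $D'\ne D$, and \eqref{e:link} otherwise.

Apply the upper bound in \eqref{e:count} to the $n^{o(1)}$ patterns $C\cup D$ that arise in this way. At most $n^{\delta(C/B)-2\gamma/3+o(1)}$ copies of $C$ fail to be $t$-closed. By the lower bound, some copy remains.
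\end{proof}

The two models in the game have different numbers of colours, so Duplicator cannot preserve colours. She preserves their additive relations instead. For tuples of natural numbers, write $\bar u\equiv_q\bar v$ if they satisfy the same formulas of quantifier rank at most $q$ in $(\mathbb N,+)$, with addition as a relation. If $\bar u\equiv_{q+a}\bar v$, any extension of $\bar u$ by at most $a$ entries is $\equiv_q$ to an extension of $\bar v$. Definable subsets of $(\mathbb N,+)$ are eventually periodic~\cite[\S3.2]{end}, so $\ell_n\equiv_q\ell_{n'}$ for all large $n,n'$.

A bijection between a pattern for $n$ and a pattern for $n'$ is a \emph{$q$-match} if the corresponding lists of colours $\bar u,\bar v$ satisfy $(\ell_n,\bar u)\equiv_q(\ell_{n'},\bar v)$.

\begin{Lem}\label{l:game}
Fix $r,q$. Whp as $n,n'\to\infty$, Duplicator can play $r$ rounds on the models of sizes $n,n'$ so that the moves define a $q$-match.
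\end{Lem}

\begin{proof}
Let $t_0=1$, $t_{i+1}=t_i^+$ and $k=t_r$. Assume that both models satisfy Lemma~\ref{l:ext} for $t_0,\dots,t_r$. Let $a$ be the number of atoms of a $k$-element set, and choose $I$ with $aw_I<\gamma_k$. Increase $q$ so that $\equiv_q$ preserves the statements $u\le\ell$ and $\ell-u=i$ for $i<I$. Corresponding weights under a $q$-match then differ by at most $w_I$. By \eqref{e:gap}, a $q$-match of size at most $k$ preserves the sign of every $\delta(F/E)$.

With $i$ rounds left, Duplicator ensures that the moves extend to a $(q+ia)$-match $h\colon Z\to Z'$ between $t_i$-closed sets of size at most $k$. Initially she takes $Z=Z'=\emptyset$.

Suppose that $i+1$ rounds are left and that Spoiler plays $y$, say in the first model. Let $Y$ be the set of earlier moves there. Take a $t_i$-closed $C\supseteq Y\cup\{y\}$ with $|C|\le t_{i+1}$, and let $B$ minimize $\delta$ subject to $Y\subseteq B\subseteq C$. By \eqref{e:gap}, $C$ is safe over $B$. As $Z$ is $t_{i+1}$-closed, $\delta(B\cap Z)\le\delta(B)$. Minimality and \eqref{e:gap} now give $B\subseteq Z$.

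The set $B$ is $t_i$-closed, because for $|E|\le t_i$ we have $\delta(E)\ge\delta(E\cap C)\ge\delta(E\cap B)$, the last step by \eqref{e:sub} and minimality. The set $h(B)$ is $t_i$-closed too. Indeed $\delta(E)\ge\delta(E\cap Z')\ge\delta(E\cap h(B))$, where the last step is transferred from the first model by preservation of signs.

Extend the colouring of $h(B)$ to a pattern $C'$ so that $h{\restriction}B$ extends to a $(q+ia)$-match $C\to C'$. Then $C'$ is safe over $h(B)$, so it has a $t_i$-closed copy over $h(B)$. Duplicator answers with the image of $y$ in this copy.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:positive}]
Take $\varphi^\circ(x_1,\dots,x_r)$ from Lemma~\ref{l:unfold}, and fix the equalities among its variables. Relational atoms have finite values. By induction on subformulas, $\varphi^\circ$ is then either identically $\infty$ or given by a term $T$ in $\max,\min,+,\monus$, the values of the atoms, and finite constants. Such a term is Lipschitz and positively homogeneous, jointly in the atoms and the constants.

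Replace the atoms by their colours and each constant $a$ by $\lfloor a/\eps\rfloor$. This gives an integer $T'$, a function of the colours definable in $(\mathbb N,+)$. By \eqref{e:round}, $T=\eps_nT'+O(\eps)$ for large $n$, with an implied constant depending only on $\varphi$. Choose $q$ so that $\equiv_q$ preserves the statements $T'=j$ for $j\le\eps^{-2}$, for all choices of equalities.

Play the strategy of Lemma~\ref{l:game} against that of Lemma~\ref{l:unfold}. Whp the two values of $\varphi$ either differ by $O(\eps)$ or are both at least $1/(2\eps)-O(\eps)$. Since $\eps$ is arbitrary, the test of \S\ref{s:setting} applies in the compact space $[0,\infty]$.
\end{proof}

\subsection{Sentences that do not converge}

On a small definable set, random relations allow one to quantify over all relations and thereby to speak about the size of the set. This idea is classical in proofs of non-convergence~\cite{chs,ss}. We need a version that tolerates intermediate truth-values.

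Let $N_0=1$ and $N_{j+1}=2^{N_j}$. A finite model with $[0,1]$-valued predicates $S(x,y)$ and $B_1(z,\bar y),\dots,B_l(z,\bar y)$ is \emph{$j$-good} if:
\begin{enumerate}
\item[(G1)] some row $S(x,\cdot)$ has exactly $N_j$ entries $1$ and all other entries $0$;
\item[(G2)] every row has fewer than $N_{j+1}$ nonzero entries;
\item[(G3)] for each set $Y$ of size at most $2N_j$, every assignment of values $0,1$ to the $B_i(\cdot,\bar y)$ with $\bar y$ in $Y$ is realized by some $z$.
\end{enumerate}

\begin{Lem}\label{l:code}
For suitable $B_1,\dots,B_l$ there is a sentence $\Phi$ without identity, in the connectives $\wedge$, $\vee$, $\neg v=1-v$ and $v^\sharp=\max(0,2v-1)$, whose value in a $j$-good model with $j\ge1$ is $1$ for odd $j$ and $0$ for even $j$.
\end{Lem}

\begin{proof}
By (G3), $\exists z\,(B_1(z,y)\wedge\neg B_1(z,y'))^\sharp$ is the characteristic function of $y\ne y'$, so we may use identity.

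By the theorem of Jones and Selman~\cite{js}, a set of positive integers decidable in time polynomial in the integer itself is the set of sizes of the finite models of a classical relational sentence. Take such sentences $\sigma_0$ and $\sigma_1$ for $\{N_i:i\text{ even}\}$ and $\{N_i:i\text{ odd}\}$. Form $\sigma_e(x,z)$ by relativizing the quantifiers to $S(x,\cdot)$, replacing the relation symbols by predicates $B_i(z,\cdot)$, and adding the conjunct $\exists y\,S(x,y)$. Let $\iota(x,x',z)$ be
\begin{multline*}
\forall y\,\Bigl(\neg (S(x,y)^\sharp)\vee\exists y'\,\bigl(S(x',y')\wedge B_2(z,y,y')\\
\wedge\forall u\,(\neg (S(x,u)^\sharp)\vee\neg B_2(z,u,y')\vee u=y)\bigr)\Bigr),
\end{multline*}
and put
\[
\Phi=\forall x\,\forall z\,\Bigl(\neg(\sigma_0(x,z)^\sharp)\vee\exists x'\exists z'\exists z''\,\bigl(\sigma_1(x',z')\wedge\iota(x,x',z'')\bigr)^\sharp\Bigr).
\]
Round the model by declaring an atom true when its value exceeds $\frac12$, and let $S_x$ be the rounded row of $x$. By induction, a formula without $\sharp$ (with identity counted as atomic) is true after rounding if its value exceeds $\frac12$, and false if its value is below $\frac12$.

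Let $j$ be even. Take $x$ from (G1) and, by (G3), $z$ with $\sigma_0(x,z)=1$. For this $x$, the signs $\sharp$ in $\iota$ have no effect. If $\sigma_1(x',z')\wedge\iota(x,x',z'')$ exceeded $\frac12$, then $S_x$ would inject into $S_{x'}$, and $|S_{x'}|=N_i$ with $i$ odd. This contradicts (G2). So $\Phi$ has value $0$.

Let $j$ be odd, and suppose that $\sigma_0(x,z)^\sharp>0$. By (G2), $|S_x|\le N_{j-1}$. Take $x'$ from (G1). By (G3), choose $z'$ with $\sigma_1(x',z')=1$, and $z''$ such that $B_2(z'',\cdot,\cdot)$ restricts on $S_x\cup S_{x'}$ to the crisp graph of an injection $S_x\to S_{x'}$. Since $S(x,\cdot)^\sharp$ vanishes outside $S_x$, we get $\iota(x,x',z'')=1$. So $\Phi$ has value $1$.
\end{proof}

Let $\nu\ge2$ bound the lengths of the tuples $\bar y$ in the $B_i$.

\begin{Lem}\label{l:rows}
Let $m=N_j$, let $s\ge m^{\nu+1}$ depend on $j$, and put $h=s/(16m)$ and $n=\lceil e^{s+h/2}\rceil$. Consider an $n\times n$ matrix of independent copies of $X$, and the maximum $X_0$ of $n$ further copies. Whp as $j\to\infty$:
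\begin{enumerate}
\item[(a)] $s\le\log(n/m)\le X_0\le s+h$;
\item[(b)] some row has $m$ entries above $s+4h$ and all others below $\log(n/m)$;
\item[(c)] each row has fewer than $2^m$ entries above $s+h$, and, if $s=m^{\nu+1}$, fewer than $2^m$ above $\log(n/m)$.
\end{enumerate}
Moreover, (G3) holds whp on $[n]$ if the $B_i(z,\bar y)$ are independent and take each of the values $0,1$ with probability at least a fixed $\rho>0$.
\end{Lem}

\begin{proof}
We have $h\ge m^2/16$, which gives the first inequality of (a). The others fail with probability at most $e^{-m}+2e^{-h/2}$.

A given row is as in (b) with probability
\[
\binom nm e^{-m(s+4h)}\Bigl(1-\frac mn\Bigr)^{n-m}\ge e^{-s/4-m\log m-m}\ge n^{-1/2},
\]
and the $n$ rows are independent.

With $k=2^m$, the two parts of (c) fail with probability at most $n(2e^{-h/2})^k$ and $nm^k/k!$. These tend to $0$, since $\log n\le32mh$ in general and $\log n\le2m^{\nu+1}$ in the second case.

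Finally, an assignment in (G3) has $O(m^\nu)=o(\log n)$ entries, so each $z$ realizes it, independently, with probability at least $n^{-1/2}$. Thus (G3) fails with probability at most $n^{O(m)}e^{-\sqrt n}$, and $m\le\log n$.
\end{proof}

\begin{Pro}\label{p:idem}
If $*$ has an idempotent $e\in(0,1)$, then $\LL^*_\emptyset$ has a sentence whose value is whp $1$ along one sequence of sizes and whp less than $e$ along another.
\end{Pro}

\begin{proof}
Let $S(x,y)$ and $B_i(z,\bar y)$ be the crisp relations given by the comparisons of truth-values
\[
R(x,y)<\forall v\,P(v),\qquad \forall v\,E_i(z,\bar y,v)<\forall v\,E_i'(z,\bar y,v).
\]
The $B_i(z,\bar y)$ are independent fair bits, and $S(x,y)$ says that $-\log R(x,y)>X_0$, where $X_0=\max_v(-\log P(v))$. By Lemma~\ref{l:rows} with $s=m^{\nu+1}$, this model is whp $j$-good.

On crisp models $\Phi$ is a classical sentence. Put it in negation normal form. Replace each comparison $\alpha<\beta$ by $\alpha\to\beta$, and each negated one by $\beta\to\alpha$. Almost surely there are no ties, and whp all the minima over $v$ are below $e$. By \eqref{e:idem}, true literals then get value $1$ and false literals get values below $e$. Finite minima and maxima preserve this property.
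\end{proof}

\begin{Pro}\label{p:fast}
If $*$ is strict, $K\ne\emptyset$, and $G(\lambda s)-G(s)\to\infty$ for all $\lambda>1$, then $\LL^*_K$ fails the convergence law.
\end{Pro}

\begin{proof}
Work in the additive scale, rescaled so that some truth-constant has value $1$. The connectives of Lemma~\ref{l:code} are then definable on $[0,1]$, since $\neg v=1\monus v$ and $v^\sharp=(v+v)\monus1$. Let $U_0=\max_vP(v)=G(X_0)$, and substitute in $\Phi$
\begin{equation}\label{e:subst}
\begin{aligned}
S(x,y)&=\min\bigl(1,\,R(x,y)\monus(U_0+1)\bigr),\\
B_i(z,\bar y)&=\min\bigl(1,\,E_i(z,\bar y)\monus1\bigr).
\end{aligned}
\end{equation}
It suffices to find, for each $j$, a size at which this model is whp $j$-good.

Let $m=N_j$ and $\lambda=1+1/(16m)$. By hypothesis there is a largest $s_0\ge0$ with $G(\lambda s_0)-G(s_0)\le1$. Apply Lemma~\ref{l:rows} with $s=\max(s_0,m^{\nu+1})$ to the matrix $G^{-1}(R(x,y))$. It gives (G3) at once. Since $s+h=\lambda s>s_0$ and $\lambda^3s\le s+4h$,
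\[
G(s+4h)\ge G(s+h)+2\ge U_0+2.
\]
So entries above $s+4h$ give $S=1$, while entries up to $X_0$ give $S=0$. Hence (b) gives (G1), and (c) gives (G2) if $s=m^{\nu+1}$. If $s=s_0$, then $G(s+h)\le G(s)+1\le U_0+1$. In that case all entries up to $s+h$ give $S=0$, and (c) again gives (G2).
\end{proof}

\begin{Lem}\label{l:regular}
If $*$ is strict and $\LL^*_\emptyset$ has the convergence law, then $G(\lambda s)-G(s)$ has a limit in $[0,\infty]$ for each $\lambda>1$. These limits are all finite or all infinite.
\end{Lem}

\begin{proof}
Let $c^+(\lambda)$ and $c^-(\lambda)$ be the upper and lower limits. Suppose that $1<\lambda<k/l<\lambda'$ with $k,l$ positive integers. For $R,R'$ of arities $k,l$, the sentence $\forall\bar y\,R'(\bar y)\to\forall\bar x\,R(\bar x)$ has additive value $D_n=G(X_k)\monus G(X_l)$, where $X_k/\log n\to k$ and $X_l/\log n\to l$ in probability.

Choose $a>l>a'$ with $\lambda a<k<\lambda'a'$, and let $s\to\infty$. For $n=\lceil e^{s/a}\rceil$, whp $D_n\ge G(\lambda s)-G(s)$. For $n=\lceil e^{s/a'}\rceil$, whp $D_n\le G(\lambda's)-G(s)$. So the limit distribution of $D_n$ is carried both by $[c^+(\lambda),\infty]$ and by $[0,c^-(\lambda')]$. Hence $c^+(\lambda)\le c^-(\lambda')$ whenever $\lambda<\lambda'$. Telescoping gives, for all $N$,
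\[
c^+(\lambda)\le(N+1)\,c^+(\lambda^{1/(N+1)})\le(N+1)\,c^-(\lambda^{1/N})\le\tfrac{N+1}{N}\,c^-(\lambda).
\]
So the limits exist. They are monotone and additive in $\log\lambda$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:uniform}]
Clearly (1) implies (2). Assume (2). By Proposition~\ref{p:idem}, $*$ is nilpotent or strict. In the strict case, Lemma~\ref{l:regular} and Proposition~\ref{p:fast} give (3).

Assume (3). The nilpotent case follows from Theorem~\ref{t:criterion}. In the strict case, apply Proposition~\ref{p:positive} with $G_n=G$. Condition (i) is the hypothesis. It implies $G(s)=O(\log s)$, which gives (ii). It also implies $\limsup_s(G(s+1)-G(s))\le c\log\lambda$ for every $\lambda>1$. So $G$ is uniformly continuous, which is (iii).
\end{proof}

\section{Further results for logics without truth-constants}\label{s:further}

The assumption $K\ne\emptyset$ was used only in Proposition~\ref{p:fast}. So Theorem~\ref{t:uniform} also holds for $K=\emptyset$, provided we exclude the strict t-norms with $g(x^\lambda)-g(x)\to\infty$ for all $\lambda>1$. In that remaining class both behaviours occur.

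\begin{Thm}
Under the uniform distribution, G\"odel logic and product logic fail the convergence law without truth-constants. Hence so does \L ukasiewicz logic with the product and its implication.
\end{Thm}

\begin{proof}
For G\"odel logic this is Proposition~\ref{p:idem}. For the product, $G(s)=s$. With new unary predicates $Q,Q'$, the quantity $\xi=|\max_vQ(v)-\max_vQ'(v)|$ is the additive value of a sentence. It converges in distribution to the absolute difference of two independent Gumbel variables, which lies in $(0,\infty)$ almost surely.

Replace the constant $1$ by $\xi$ throughout the sentence of Proposition~\ref{p:fast}. By homogeneity, the new value is $\xi$ times the value of $\Phi$ in the model obtained from \eqref{e:subst} after dividing $P$, $R$ and the $E_i$ by $\xi$. Take $s=m^{\nu+1}$ in Lemma~\ref{l:rows} and condition on $\xi$. Uniformly for $\xi$ in a compact subset of $(0,\infty)$, this model is whp $j$-good, because $3h/\xi\ge2$ eventually and $\rho$ is bounded below. So the sentence whp has value $0$ for even $j$ and value $\xi$ for odd $j$.
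\end{proof}

\begin{Thm}\label{t:slow}
There is a strict t-norm $*$ with $g(x^\lambda)-g(x)\to\infty$ for all $\lambda>1$ such that $\LL^*_\emptyset$ has the zero-one law under the uniform distribution. Thus the hypothesis $K\ne\emptyset$ cannot be removed from Theorem~\ref{t:uniform}.
\end{Thm}

\begin{proof}
Let $\mathcal K$ consist of the functions $\kappa(x)=k(\log(1+\log(1+x)))$, where $k$ is nondecreasing and $1$-Lipschitz with $k(0)=1$. Put $G^\kappa(x)=\int_0^x\kappa(y)\,dy/(1+y)$ and $s=\log n$. For any sequence $\kappa_n\in\mathcal K$, the functions $G_n=G^{\kappa_n}/\kappa_n(s)$ satisfy the hypotheses of Proposition~\ref{p:positive} with $c=1$. Indeed, $\kappa_n(\lambda s)/\kappa_n(s)\to1$, the number $G_n(s)$ lies between $\log(1+s)/\kappa_n(s)$ and $\log(1+s)$, and $0<G_n'\le1$.

So each sentence $\varphi$ of $\LL^*_\emptyset$ has an additive limit $v(\varphi)$. Interleaving two sequences shows that $v(\varphi)$ does not depend on $(\kappa_n)$. As the sequence is arbitrary, the convergence is uniform over $\mathcal K$. There are countably many sentences up to renaming. Hence there is a single positive sequence $e_n\to0$ such that each $\varphi$ with $v(\varphi)=0$ whp has value at most $e_n$, uniformly over $\mathcal K$.

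Choose an unbounded $\kappa\in\mathcal K$ growing so slowly that $\kappa(\log n)e_n\to0$, and let $g(x)=G^\kappa(-\log x)$. Since $\kappa$ is unbounded, $g(x^\lambda)-g(x)\to\infty$ for $\lambda>1$. By homogeneity, the value of $\varphi$ for $G^\kappa$ is $\kappa(s)$ times its value for $G^\kappa/\kappa(s)$. It therefore tends in probability to $0$ if $v(\varphi)=0$, and to $\infty$ otherwise.
\end{proof}

\section{Final remarks}\label{s:final}

Theorem~\ref{t:criterion} shows that, when all distributions are allowed, the zero-one law is a property of the term functions. Theorem~\ref{t:uniform} shows that for a fixed distribution it is not invariant under isomorphism of algebras, since all strict t-norms are isomorphic. The non-convergence of G\"odel logic is close in spirit to the theorem of Foy and Woods on two random linear orders~\cite{fw}, although our proof does not use it.

The following questions are not settled here.
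\begin{enumerate}
\item Which strict t-norms with $g(x^\lambda)-g(x)\to\infty$ have a zero-one law without truth-constants? The example in Theorem~\ref{t:slow} is not explicit.
\item Does Theorem~\ref{t:uniform} have an analogue for left-continuous t-norms?
\item Which admissible algebras outside the scope of Theorem~\ref{t:full} have the zero-one law for all distributions of full support?
\end{enumerate}

\end{document}
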